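# A short proof of fast decoding for binary rank-metric Reed–Muller codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Couvreur and Pratihar showed that a binary rank-metric Reed–Muller code of length $N$ over $L/K$ can be decoded from an error of rank $t$, below half the minimum distance, in $O(t^{\omega-1}N)$ operations in $L$, provided that folding preserves the rank of the error. We give a short, self-contained proof that works in every characteristic and gives the better bound $O(tN)$. It uses a $2\times2$ linear system, dimension counts and ordinary Gaussian elimination. A separate appendix removes the hypothesis on the error at the cost of a logarithmic factor.

## 1. Introduction

Let $L/K$ be a Galois extension with group $\langle\theta_1,\dots,\theta_m\rangle\cong(\mathbb Z/2\mathbb Z)^m$, and let $N=2^m$. The code $\mathrm{RM}(r,m)$ is the $L$-span of the products of at most $r$ distinct $\theta_i$, viewed as a space of $K$-linear maps $L\to L$. It is zero for $r<0$. The decoding problem is to recover $C$ from

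$$Y=C+E,\qquad C\in \mathrm{RM}(r,m),\qquad t=\operatorname{rk}E\le 2^{m-r-1}-1, \tag{1}$$

where $-1\le r\le m$.

### Known results

Augot, Couvreur, Lavauzelle and Neri [1] introduced these codes, proved that their minimum distance is $2^{m-r}$, and gave a decoder with a smaller radius. Couvreur and Pratihar [2] solved (1) by majority voting on Dickson matrices, using $O(tN^2)$ operations in $L$ plus evaluations of automorphisms.

They then gave a faster recursive decoder [3]. It uses an operation called *folding*, recalled in §2.1, and the following hypothesis [3, Assumption 1].

> **(A)** The first $r+1$ iterated folds of $E$ all have rank $t$.

Their main theorem [3, Theorems 4.5 and 5.3] says that, under (A), problem (1) can be solved deterministically in $O(t^{\omega-1}N\mu)$ operations in $K$. Here $\omega\ge2$ is the exponent of linear algebra, and each arithmetic operation in $L$ is charged $\mu$ operations in $K$. They take $\mu$ to be of order $N\log N$, which gives $O(t^{\omega-1}N^2\log N)$. I know of no other proof of this theorem.

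### What is new

**Theorem 1.** *Under (A), in any characteristic, a deterministic algorithm solves (1) in $O((t+1)N)$ operations in $L$. It does not need to know $t$.*

For $t\ge1$ this is $O(tN\mu)$ operations in $K$. So Theorem 1 contains the theorem of [3], whatever the value of $\omega$.

We keep the outer recursion of [3], which decodes the fold and treats the folded error as erasure information. Most of the work in [3] goes into the erasure problem that remains. It is solved there with recursive generator and parity-check matrices, a fast syndrome algorithm, fast linear algebra and the distance theorem of [1]. The matrices take different forms in the Kummer and Artin–Schreier cases.

We replace all of this by one observation. Let $F(\alpha)/F$ be a quadratic extension.

> If an $F(\alpha)$-linear map is known modulo an $F$-subspace $W$, then it is known modulo $W\cap\alpha^{-1}W$. This is an $F(\alpha)$-space of dimension at most $\frac12\dim_F W$.

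This is the rank-metric counterpart of the fact that one half of a word contains at most half of the erasures. It lets us copy the classical $(u\mid u+v)$ erasure decoder, for which see, for example, [4, Algorithm 1]. Sums and intersections of scalar multiples of a subspace are familiar from the decoding of LRPC codes [5] and spread codes [6].

Section 2 is the entire proof of Theorem 1. The appendix, which that proof does not use, shows that (A) can be dropped.

**Theorem 2.** *Let $\mu\ge N\log N$ bound the cost in $K$ of an operation in $L$. Without (A), a deterministic algorithm solves (1) in $O((t+1)\log(t+2)\,N\mu)$ operations in $K$.*

## 2. Proof of Theorem 1

### 2.1. Splitting a map

Let $\alpha_i$ generate the quadratic extension of $K$ fixed by all $\theta_k$ with $k\ne i$. For $0\le j\le m$, the fixed field of $\theta_1,\dots,\theta_j$ is $K_j=K(\alpha_{j+1},\dots,\alpha_m)$. The square-free monomials in $\alpha_1,\dots,\alpha_j$ form a $K_j$-basis $\mathcal B_j$ of $L$.

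A map of *level $j$* is a $K_j$-linear map $L\to L$. Its rank is taken over $K_j$. It is stored as its $2^j$ values on $\mathcal B_j$, which are the columns of its matrix. Let $\mathrm{RM}(r,j)$ be the code defined by $L/K_j$ and $\theta_1,\dots,\theta_j$.

As in [3], elements of $L$ are written in the basis $\mathcal B_m$. Their coordinates over any $K_j$ are obtained by regrouping. In Gaussian elimination over $K_j$ on elements of $L$, a row operation $x\leftarrow x-\lambda y$ therefore costs $O(1)$ operations in $L$.

When working at a level $j\ge1$, we write

$$n=2^j,\quad \theta=\theta_j,\quad \alpha=\alpha_j,\quad \bar\alpha=\theta(\alpha),\quad F=K_j,\quad F'=K_{j-1}=F(\alpha).$$

Every $F$-linear map $Y$ can be written uniquely as

$$Y=Y_0+Y_1\theta\qquad\text{with $Y_0,Y_1$ linear over $F'$.}$$

Indeed, $\mathcal B_j=\mathcal B_{j-1}\cup\alpha\mathcal B_{j-1}$ and $\theta$ fixes each $b\in\mathcal B_{j-1}$. So the identity is equivalent to the systems

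$$Y(b)=Y_0(b)+Y_1(b),\qquad Y(\alpha b)=\alpha Y_0(b)+\bar\alpha Y_1(b), \tag{2}$$

which have determinant $\bar\alpha-\alpha\neq0$. We record three consequences.

- **(a)** Passing from $Y$ to $(Y_0,Y_1)$, or back, costs $O(n)$ operations in $L$.
- **(b)** The images of $Y_0$ and $Y_1$ lie in the $F'$-span of $\operatorname{Im}Y$.
- **(c)** $C\in\mathrm{RM}(r,j)$ if and only if $C_0\in\mathrm{RM}(r,j-1)$ and $C_1\in\mathrm{RM}(r-1,j-1)$.

Facts (a) and (b) follow by solving (2). For (c), separate the monomials that contain $\theta$ from those that do not.

We call $Y_1$ the *fold* of $Y$. In every characteristic, the fold in [3] is a nonzero $F'$-multiple of the matrix with columns $Y(\alpha b)-\alpha Y(b)=(\bar\alpha-\alpha)Y_1(b)$. So hypothesis (A) has the same meaning here as there.

### 2.2. Erasures

**Lemma 3.** *Let $W\subseteq L$ be a $K_j$-subspace of dimension $s<2^{j-r}$. Let $Y$ have level $j$, and suppose that $\operatorname{Im}(Y-C)\subseteq W$ with $C\in\mathrm{RM}(r,j)$. Then $C$ can be computed from $Y$ and a basis of $W$ in $O(s2^j)$ operations in $L$.*

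*Proof.* If $r<0$, return $0$. If $s=0$, return $Y$. Otherwise $j\ge1$, and we use induction on $j$. Put

$$W^+=W+\alpha W,\qquad W^-=W\cap\alpha^{-1}W.$$

Both are $F'$-spaces, because $\alpha^2\in F+F\alpha$. The first is the $F'$-span of $W$, and the second lies inside $W$. Hence

$$\dim_{F'}W^+\le s<2^{(j-1)-(r-1)},\qquad \dim_{F'}W^-\le s/2<2^{(j-1)-r}. \tag{3}$$

*Finding $C_1$.* By (b), $\operatorname{Im}(Y_1-C_1)\subseteq W^+$. By (c) and (3), a recursive call on $(Y_1,W^+)$ returns $C_1$.

*Finding $C_0$.* Put $X=Y-C_1\theta$, so that $\operatorname{Im}(X-C_0)\subseteq W$. For $b\in\mathcal B_{j-1}$, consider the congruences

$$z\equiv X(b),\qquad \alpha z\equiv X(\alpha b)\pmod W. \tag{4}$$

Since $C_0(\alpha b)=\alpha C_0(b)$, one solution is $z=C_0(b)$. Any two solutions differ by an element of $W^-$. Choose any solution $Z(b)$ for each $b$, and extend $Z$ linearly over $F'$. Then $\operatorname{Im}(Z-C_0)\subseteq W^-$. By (c) and (3), a recursive call on $(Z,W^-)$ returns $C_0$. Return $C_0+C_1\theta$.

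*Cost.* Let $w_1,\dots,w_s$ be the given basis of $W$. Run Gaussian elimination over $F$ on the $2s$ pairs $(\alpha w_i,w_i)$ and $(w_i,0)$, choosing pivots in the first component. The pairs whose first component becomes zero have second components spanning $W^-$. Reducing the pair $(\alpha X(b)-X(\alpha b),\,X(b))$ against the pivots turns it into $(0,z)$, where $z$ solves (4). Two more eliminations extract $F'$-bases of $W^+$ and $W^-$.

Each elimination has $O(n)$ rows and at most $2s$ pivots. Together with (a), this bounds the work outside the recursive calls by $csn$ for an absolute constant $c$. By induction and (3), the total cost is at most $4csn$, since

$$4c\cdot s\cdot\frac n2\;+\;4c\cdot\frac s2\cdot\frac n2\;+\;csn\;=\;4csn. \qquad\blacksquare$$

### 2.3. Errors

*Proof of Theorem 1.* We decode $\mathrm{RM}(r,j)$ by induction on $r$. If $r<0$, return $0$. Otherwise $0\le t\le2^{j-r-1}-1$ forces $j\ge1$, and we split $Y=C+E$ as in §2.1.

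By (A), the map $E_1$ and its first $r$ folds have rank $t$. The bound on $t$ is the same for $(r-1,j-1)$ as for $(r,j)$. So a recursive call on $Y_1=C_1+E_1$ returns $C_1$. Compute a basis of

$$W=\operatorname{Im}(Y_1-C_1)=\operatorname{Im}E_1.$$

By (b), $W$ lies in the $F'$-span of $\operatorname{Im}E$. That span has dimension at most $t$, and $W$ has dimension $t$, so the two are equal. Using (b) again,

$$\operatorname{Im}(Y_0-C_0)=\operatorname{Im}E_0\subseteq W.$$

Since $t<2^{(j-1)-r}$, Lemma 3 gives $C_0$. Return $C_0+C_1\theta$.

The work at level $j$ is $O((t+1)2^j)$ operations in $L$. Summing over $j\le m$ gives $O((t+1)N)$. $\blacksquare$

## 3. Two remarks

**The distance bound is a by-product.** Suppose $C\in\mathrm{RM}(r,j)$ has rank less than $2^{j-r}$. Apply Lemma 3 to $Y=0$ and $W=\operatorname{Im}C$. The output equals both $C$ and $0$, so $C=0$.

**The original algorithm is also covered.** Theorem 4.5 of [3] is worded for their particular algorithm. Given $C_1$, that algorithm finds $C_0$ from a linear system that uses the row space of the folded error in place of its image. Its correctness follows from the same dimension count. The folded error and the remaining error are both left multiples of $E\binom{I}{-\alpha^{-1}I}$, which has rank at most $t$. The folded error has rank $t$, so its row space contains that of the remaining error. Two solutions of the system would then give codewords of $\mathrm{RM}(r,j-1)$ at distance at most $t<2^{j-1-r}$. These coincide by the previous remark.

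## Appendix. Removing hypothesis (A)

This appendix proves Theorem 2. Without (A), the folded error gives only partial erasure information. We try both its columns and its rows as erasures, and show that one of the two choices works.

### Bordered matrices

A *bordered matrix* of level $j$ is a matrix $M=\begin{pmatrix}Y&P\\Q&R\end{pmatrix}$ over $K_j$ whose *core* $Y$ has size $2^j\times2^j$. The numbers of border rows and border columns are arbitrary, and may be zero. We write $M-C$ for the result of subtracting $C$ from the core. Define

$$w(M)=\Bigl(\operatorname{rk}M-\operatorname{rk}(Q\ \ R)\Bigr)+\Bigl(\operatorname{rk}M-\operatorname{rk}\tbinom PR\Bigr).$$

Both terms are nonnegative. With no border, $w(Y)=2\operatorname{rk}Y$. This is a form of the errors-and-erasures distance of Silva, Kschischang and Kötter [7].

Let $j\ge1$, and let a bar denote $\theta$ applied to every entry. The invertible matrix $T=\begin{pmatrix}I&\alpha I\\ I&\bar\alpha I\end{pmatrix}$ sends the $F$-coordinates of $x\in L$ to the $F'$-coordinates of $x$ and $\theta x$. Conjugation swaps the block rows of $T$ and the block columns of $T^{-1}$. Therefore

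$$\widehat M=\begin{pmatrix}TYT^{-1}&TP\\QT^{-1}&R\end{pmatrix}=\begin{pmatrix}Y_0&Y_1&U\\ \bar Y_1&\bar Y_0&\bar U\\ V&\bar V&R\end{pmatrix}$$

for some $U,V$. We take three submatrices, and regard each as a bordered matrix of level $j-1$ whose core is its top left block:

$$M^f=\begin{pmatrix}Y_1&U\\ \bar V&R\end{pmatrix},\qquad M^+=\begin{pmatrix}Y_0&Y_1&U\\V&\bar V&R\end{pmatrix},\qquad M^-=\begin{pmatrix}Y_0&U\\ \bar Y_1&\bar U\\V&R\end{pmatrix}.$$

For every map $C$ of level $j$,

$$(M-C)^f=M^f-C_1,\qquad (M-C)^\pm=(M-C_1\theta)^\pm-C_0. \tag{5}$$

**Lemma 4.** *We have $w(M^f)\le w(M)$ and $w(M^+)+w(M^-)\le w(M)$.*

*Proof.* Number the first two block rows and block columns of $\widehat M$ by $0$ and $1$. For $I,J\subseteq\{0,1\}$, let $\rho_{I,J}$ be the rank of the submatrix formed by block rows $I$, block columns $J$ and the border. Write $*$ for $\{0,1\}$, and put $\rho=\rho_{*,*}$. Then $w(M)=2\rho-\rho_{\emptyset,*}-\rho_{*,\emptyset}$.

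The Frobenius rank inequality, $\operatorname{rk}(AX)+\operatorname{rk}(XB)\le\operatorname{rk}X+\operatorname{rk}(AXB)$, gives

$$\rho_{I,*}+\rho_{*,J}\le\rho+\rho_{I,J}.$$

The cases $(I,J)=(\emptyset,1)$ and $(0,\emptyset)$ yield

$$w(M^f)=2\rho_{0,1}-\rho_{\emptyset,1}-\rho_{0,\emptyset}\le(\rho_{*,1}-\rho_{\emptyset,1})+(\rho_{0,*}-\rho_{0,\emptyset})\le w(M).$$

Next,

$$w(M^+)=2\rho_{0,*}-\rho_{\emptyset,*}-\rho_{0,1},\qquad w(M^-)=2\rho_{*,0}-\rho_{1,0}-\rho_{*,\emptyset}.$$

Conjugation gives $\rho_{*,0}=\rho_{*,1}$ and $\rho_{1,0}=\rho_{0,1}$. Adding the two expressions and using the case $(I,J)=(0,1)$ proves the second claim. $\blacksquare$

**Lemma 5.** *If $C\ne C'$ lie in $\mathrm{RM}(r,j)$, then $w(M-C)+w(M-C')\ge2^{j-r+1}$.*

*Proof.* Necessarily $r\ge0$. First let $j=0$. Suppose the first term of $w(M-C)$ and the second term of $w(M-C')$ both vanish. Then $u(M-C)=0$ and $(M-C')v=0$ for some row $u$ and column $v$, each with first entry $1$. This gives $C=uMv=C'$, a contradiction. The same holds with $C$ and $C'$ exchanged, so the sum is at least $2$.

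For $j\ge1$, use (5), Lemma 4 and induction. If $C_1\ne C_1'$, the folds give the bound $2^{(j-1)-(r-1)+1}$. Otherwise $C_0\ne C_0'$, and each of the two signs contributes at least $2^{j-r}$. $\blacksquare$

### Reducing the border

Two moves preserve $w(M-C)$ for every $C$:

- Delete a border row that depends on the other border rows, or do the same for a column. This changes none of the three ranks in the definition of $w$.
- Take the Schur complement at a nonzero entry of $R$. This lowers all three ranks by one.

Apply the first move as often as possible, and then the second. The result is *reduced*: $R=0$, the columns of $P$ are independent, and the rows of $Q$ are independent. If a reduced $M$ has $s$ border lines (rows plus columns), then $\operatorname{rk}(M-C)\ge s$. Hence

$$w(M-C)=2\operatorname{rk}(M-C)-s\ge s. \tag{6}$$

### The decoder

Let $M$ be reduced of level $j$, let $r\ge-1$, and let $d$ be a power of two with $1\le d\le2^{j-r}$. By Lemma 5, at most one $C\in\mathrm{RM}(r,j)$ satisfies $w(M-C)<d$. The procedure $\mathrm{Dec}(M,r,d)$ returns this $C$ if it exists, and fails otherwise. The arguments of recursive calls are reduced first.

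1. If $s\ge d$, fail.
2. If $d=1$, there is no border. Return $M$ if it is a codeword, and fail otherwise.
3. If $r<0$, the only candidate is $0$. Otherwise compute $B=\mathrm{Dec}(M^f,r-1,d)$, and fail if this call fails. For each sign, compute $A^\pm=\mathrm{Dec}((M-B\theta)^\pm,r,d/2)$. Each successful call gives a candidate $A^\pm+B\theta$.
4. Return a candidate $C$ with $w(M-C)<d$. Fail if there is none.

Recursion occurs only when $r\ge0$ and $d\ge2$, which forces $j\ge1$.

*Correctness.* Any output is a codeword, by (c), and satisfies $w(M-C)<d$. Conversely, suppose such a $C$ exists. Step 1 is passed by (6), and the cases $d=1$ and $r<0$ are immediate. Otherwise (5), Lemma 4 and induction give $B=C_1$, and $A^\pm=C_0$ for at least one sign. So $C$ is a candidate.

*Cost.* Let $S(n,d)$ be the worst-case cost in $K$, where $n=2^j$.

For $d=1$, test membership by applying (c) recursively. This takes $O(n\log 2n)$ additions in $L$, zero tests, and multiplications by elements of the quadratic fields $K(\alpha_i)$. Each costs $O(N)$ in the basis $\mathcal B_m$. Since $\mu\ge N\log N$, we get $S(n,1)=O(n\mu)$.

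For $d\ge2$, after step 1 we have $s<d\le2n$. All matrices then have $O(n)$ rows and columns. Forming them costs $O(n\mu)$, and so does each pivot of an elimination. Only $O(d)$ pivots are needed:

- By (6), a test in step 4 can stop and reject after $d$ pivots.
- The matrix $M^f$ has fewer than $d$ border lines. Also $w(M^f-B)<d$, so $\operatorname{rk}(M^f-B)<d$.
- In $(M-B\theta)^\pm$, one border is $M^f-B$ or its conjugate, and the other has fewer than $d$ lines. So both borders have rank less than $d$.

Thus, for a constant $c$,

$$S(n,1)\le cn\mu,\qquad S(n,d)\le S(n/2,d)+2S(n/2,d/2)+c\,dn\mu.$$

Induction gives $S(n,d)\le2c\,dn\mu\log_2(2d)$.

*Proof of Theorem 2.* Run $\mathrm{Dec}(Y,r,d)$ for $d=1,2,4,\dots$ until it succeeds. Since $w(Y-C)=2t<2^{m-r}$, it succeeds by the first power of two exceeding $2t$, which is at most $2^{m-r}$. By Lemma 5, the output is $C$. The costs sum to $O((t+1)\log(t+2)\,N\mu)$. $\blacksquare$
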